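\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wdt}{width}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Completeness of Zeilberger's Holonomic Ansatz\\ for Hankel Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zeilberger's holonomic ansatz proves a determinant evaluation provided that
the normalized cofactors happen to be holonomic. We show that for Hankel
matrices this is forced by the shape of the evaluation. Let $(\mu_k)$ be a
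holonomic sequence whose generating function has only regular singularities,
for instance any holonomic integer sequence of at most exponential growth.
Suppose that the coefficients of its Jacobi continued fraction are rational
functions of the index on each residue class. Then the cofactors are
holonomic. Moreover, the generating function arises from Gau\ss's
hypergeometric continued fraction by a polynomial substitution and a M\"obius
transformation. Determinants that vanish periodically are allowed. As
corollaries, such evaluations are decidable, and none exists for the Ap\'ery
numbers or for the numbers of $m$-ary trees with $m\geq4$.
\end{abstract}

\noindent\textbf{Keywords:} Hankel determinant, holonomic ansatz, continued
fraction, Riccati equation, hypergeometric function, isomonodromy

\section{Introduction}

Product formulas for Hankel determinants occur in the enumeration of lattice
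paths, tilings and alternating sign matrices. We ask which holonomic
sequences admit such formulas, and whether a computer can always prove them.
The standard tool for computer proofs is Zeilberger's holonomic
ansatz~\cite{Z07}, which we first recall in this setting.

Let $H_n=\det(\mu_{i+j})_{0\leq i,j<n}$ be nonzero for all~$n$. The
normalized cofactors $c_{n,j}$ are determined by the first two of the
identities
\begin{equation}\label{eq.ansatz}
 c_{n,n}=1,\qquad
 \sum_{j=0}^n c_{n,j}\,\mu_{i+j}=0\quad(0\leq i<n),\qquad
 \sum_{j=0}^n c_{n,j}\,\mu_{n+j}=\frac{H_{n+1}}{H_n}.
\end{equation}
One guesses a holonomic description of $c_{n,j}$ and then verifies
\eqref{eq.ansatz} by creative telescoping~\cite{Z90}. The same scheme makes
sense for any holonomic matrix. It led to the proof of the $q$-TSPP
conjecture~\cite{KKZ}, and Ishikawa and Koutschan~\cite{IK} adapted it to
Pfaffians in order to evaluate Hankel Pfaffians of Motzkin, Delannoy and
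Narayana numbers.

The weak point of the method is stressed in~\cite{IK} and in later
accounts~\cite{KT,KKS,CCY}: nothing guarantees that $c_{n,j}$ is holonomic.
For general matrices it need not be. The triangular matrix with entries
$\frac1{j+1}\binom{j+1}{i}$ for $i\leq j$ is holonomic and has
determinant~$1$, but its cofactors are the coefficients of the Bernoulli
polynomials.

We prove that for a large class of Hankel matrices this cannot happen. The
usual way to evaluate a Hankel determinant is to give the continued fraction
of the generating function in closed form~\cite[Section~2.7]{Kr}. We call
the continued fraction \emph{quasi-rational} if its coefficients are
eventually rational functions of the index on each residue class. This is
the case, for example, when $H_{n+1}/H_n$ and the single cofactor
$c_{n,0}=\pm\det(\mu_{i+j+1})_{0\leq i,j<n}/H_n$ are hypergeometric terms.
Assume that the generating function satisfies a linear differential equation
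with regular singularities and has a quasi-rational continued fraction. We
show that then
\begin{itemize}
\item the whole array $c_{n,j}$ is holonomic, so that the ansatz applies
 (Theorem~\ref{thm.main});
\item the generating function comes from a ${}_2F_1$ series, by the
 construction behind Gau\ss's continued fraction (Theorem~\ref{thm.gauss}).
\end{itemize}
No bound is imposed on the order of the differential equation, on the period,
or on the degrees of the rational functions.

The closest earlier results go in the opposite direction. Gessel and
Xin~\cite{GX} derived the product formulas for ternary tree numbers
(see also~\cite{Tamm}) from Gau\ss's continued fraction;
Theorem~\ref{thm.gauss} says that a derivation from a ${}_2F_1$ was bound to
exist. The Laguerre--Hahn theory~\cite{Magnus} starts from a Riccati equation
for the generating function and obtains differential equations for the
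orthogonal polynomials. The Bochner--Krall problem, recently solved by
Castillo and Shapiro~\cite{CS}, starts from a differential equation for the
polynomials. Here neither equation is given, and the main task is to produce
them. For algebraic functions, an arithmetic obstruction to Pad\'e
approximants of small height was studied in~\cite{BC}.

Our proof makes the index of the continued fraction a complex variable. It
uses Birkhoff's canonical solutions and connection matrix for difference
equations~\cite{Birkhoff}, and the principle that a deformation with constant
connection matrix is governed by a rational system; see~\cite{Borodin,Krichever}.
The new step is to read off part of the connection matrix from the analytic
continuations of the generating function.

Section~\ref{sec.cf} reduces the problem to one matrix identity, which is
proved in Section~\ref{sec.main}. Section~\ref{sec.gauss} contains the
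hypergeometric description. In Section~\ref{sec.appl} we give applications
and state what remains open.

\section{Continued Fractions}\label{sec.cf}

Let
\[
 F(x)=\sum_{k\geq0}\mu_kx^{-k-1},\qquad \mu_k\in\C,
\]
be a formal series that is not a rational function. Put $f_0=F$, let $a_n$ be
the leading coefficient of $f_n$, and write $a_n/f_n=b_n-f_{n+1}$ with a
polynomial $b_n$ and $f_{n+1}=O(1/x)$. Then $a_n\neq0$, the polynomial $b_n$
is monic of positive degree, and
\begin{equation}\label{eq.cf}
 F(x)=\cfrac{a_0}{b_0(x)-\cfrac{a_1}{b_1(x)-\cfrac{a_2}{b_2(x)-\cdots}}}.
\end{equation}
The denominators of the convergents are given by $P_{-1}=0$, $P_0=1$ and
\begin{equation}\label{eq.rec}
 P_{n+1}=b_nP_n-a_nP_{n-1}.
\end{equation}
The remainders $R_n=f_0f_1\cdots f_n=O(x^{-n-1})$, with $R_{-1}=1$, satisfy
the same recurrence, and $P_nF-R_n$ is a polynomial.

If no $H_n$ vanishes, then every $b_n$ is linear, \eqref{eq.cf} is the Jacobi
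continued fraction, and
\[
 H_{n+1}/H_n=a_0a_1\cdots a_n,\qquad P_n(x)=\sum_jc_{n,j}x^j .
\]
In general, $H_k\neq0$ exactly when $k=\deg P_n$ for some $n$, and the
quotient of two consecutive nonzero determinants is
$\pm(a_0\cdots a_n)^{\deg b_n}$; see~\cite{Han}. Thus \eqref{eq.cf} also
covers evaluations with periodic zeros.

We call \eqref{eq.cf} \emph{quasi-rational} if there is an integer $p\geq1$
such that, for each $j$ and all large~$\nu$, the number $a_{p\nu+j}$ is given
by an element of $\C(\nu)$ and the polynomial $b_{p\nu+j}$ by an element of
$\C(\nu)[x]$. Setting $x=0$ in \eqref{eq.rec} gives the sufficient condition
mentioned in the introduction.

We call $F$ \emph{Fuchsian} if it satisfies a nontrivial homogeneous linear
differential equation over $\C(x)$ whose singular points in $\PP^1$ are all
regular. Such a series converges for large~$|x|$. Its analytic continuations
are called its \emph{branches}. Algebraic series are Fuchsian. By the theorems
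of Chudnovsky and Katz (see~\cite{Andre}), so is $F$ whenever $(\mu_k)$ is a
holonomic integer sequence of at most exponential growth. We shall use
Schlesinger's theorem~\cite[Chapter~5]{vdPS} in the following form: a rational
expression in $x$ and in solutions of Fuchsian equations that is single-valued
belongs to $\C(x)$.

Suppose now that \eqref{eq.cf} is quasi-rational. Put
\[
 A_n=\begin{pmatrix}b_n&-a_n\\1&0\end{pmatrix},\qquad
 \Phi_\nu=A_{p\nu-1}\cdots A_1A_0,\qquad
 v_\nu=\Phi_\nu\binom F1=\binom{R_{p\nu}}{R_{p\nu-1}}.
\]
The first column of $\Phi_\nu$ is $(P_{p\nu},P_{p\nu-1})^{\mathrm T}$. For
large $\nu$ we have $\Phi_{\nu+1}=A(\nu)\Phi_\nu$, where $A(\nu)=A(\nu,x)$ has
entries in $\C(\nu)[x]$ and a nonzero determinant independent of~$x$. A prime
denotes the derivative with respect to~$x$. The identity we need is
\begin{equation}\label{eq.lax}
 B(\nu+1)A(\nu)=A'(\nu)+A(\nu)B(\nu).
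\end{equation}
Its consequences follow by arguments familiar from~\cite{Magnus}
and~\cite{Z90}.

\begin{proposition}\label{prop.lax}
Let \eqref{eq.cf} be quasi-rational, and let \eqref{eq.lax} have a solution
$B$ with entries in $\C(\nu,x)$. Then $F$ satisfies a Riccati equation
\begin{equation}\label{eq.riccati}
 F'=q_2F^2+q_1F+q_0,\qquad q_0,q_1,q_2\in\C(x),
\end{equation}
and the series $\sum_nP_n(x)t^n$ is holonomic (D-finite) in $x$ and $t$.
\end{proposition}

\begin{proof}
Fix a large integer $\nu_0$ and let $\nu\geq\nu_0$. By \eqref{eq.lax}, the
vectors $v_\nu'-B(\nu)v_\nu$ satisfy the same recurrence as $v_\nu$. Hence
$\det(v_\nu'-B(\nu)v_\nu,\,v_\nu)$ changes with $\nu$ only by a nonzero
constant factor. It is $O(x^{C-2\nu})$ with $C$ independent of $\nu$, so it
vanishes. This is a Riccati equation for the quotient of the coordinates
of~$v_\nu$. The M\"obius transformation $\Phi_\nu^{-1}$ turns it into
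\eqref{eq.riccati}.

Next put $M_\nu=A(\nu-1)\cdots A(\nu_0)$. Then
\[
 M_{\nu+1}=A(\nu)M_\nu,\qquad M_\nu'=B(\nu)M_\nu-M_\nu B(\nu_0).
\]
For fixed $j\geq0$, the polynomial $P_{p\nu+j}$ is a combination of the four
entries of $M_\nu$ with coefficients in $\C(\nu)[x]$. Apply to it the
operators $\nu^\alpha x^\beta\partial_x^\gamma S_\nu^\delta$ of total degree at
most~$k$, where $S_\nu$ is the shift. The results are combinations of the same
four entries. Their coefficients have a common denominator and numerators of
total degree $O(k)$ in $\nu$ and~$x$. They therefore span a space of dimension
$O(k^2)$ over~$\C$.

Any three of $\nu,x,\partial_x,S_\nu$ give about $k^3/6$ such operators. So
there is a relation free of $\nu$ and a relation free of~$\partial_x$. For
$\sum_\nu P_{p\nu+j}(x)t^\nu$ these give a linear differential equation in $x$
and one in $t$, with polynomial coefficients and polynomial right-hand sides.
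This series is thus D-finite, and we sum over the residue classes~$j$.
\end{proof}

\section{A Completeness Theorem}\label{sec.main}

\begin{theorem}\label{thm.main}
Let $F$ be Fuchsian with a quasi-rational continued fraction. Then
\eqref{eq.lax} has a solution with entries in $\C(\nu,x)$. Consequently $F$
satisfies a Riccati equation and $\sum_nP_n(x)t^n$ is holonomic. In
particular, if no $H_n$ vanishes, the function $c_{n,j}$ in \eqref{eq.ansatz}
is holonomic.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop.lax} it suffices to construct $B$. This occupies
Sections~\ref{sec.limit}--\ref{sec.lax}.
\end{proof}

Throughout, $\Sigma\subset\C$ is a finite set that contains the finite
singular points of the differential equation of~$F$. It will be enlarged
finitely many times. We study the system
\begin{equation}\label{eq.sys}
 Y(\nu+1)=A(\nu)Y(\nu).
\end{equation}
Multiplying $A$ by a nonzero element of $\C(\nu)$ changes neither
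\eqref{eq.lax} nor the directions of the solution vectors.

\subsection{The Limit Matrix}\label{sec.limit}

\begin{lemma}\label{lem.limit}
After multiplying $A$ by a suitable element of $\C(\nu)$, there are
$G\in\mathrm{GL}_2(\C(\nu,x))$ and a nonconstant polynomial $T(x)$ such that
\begin{equation}\label{eq.limit}
 G(\nu+1)A(\nu)G(\nu)^{-1}=\begin{pmatrix}T(x)&-1\\1&0\end{pmatrix}+O(1/\nu),
\end{equation}
locally uniformly for $x\notin\Sigma$. Put
\[
 \Lambda=T^{-1}([-2,2]),\qquad D=\C\setminus(\Lambda\cup\Sigma).
\]
Then $D$ is connected, $F$ extends holomorphically to $D$, and for $x\in D$
the vectors $v_\nu$ have the direction of the recessive solution of
\eqref{eq.sys} as $\nu\to+\infty$.
\end{lemma}

\begin{proof}
The lower left entry $A_{21}$ of $A$ is a monic polynomial in $x$, so
$K=\left(\begin{smallmatrix}A_{21}&A_{22}\\0&1\end{smallmatrix}\right)$ is
invertible. We have
\[
 K(\nu+1)A(\nu)K(\nu)^{-1}=\begin{pmatrix}\tau&-\delta\\1&0\end{pmatrix},
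 \qquad \delta=\det A(\nu)\,\frac{A_{21}(\nu+1)}{A_{21}(\nu)},
\]
with $\tau\in\C(\nu,x)$. Let $k=\max(\deg_\nu\tau,\frac12\deg_\nu\delta)$,
$\tau_\infty=\lim\tau/\nu^k$ and $\delta_\infty=\lim\delta/\nu^{2k}$. Then
$\tau_\infty\in\C(x)$ and $\delta_\infty\in\C$ are not both zero. Add to
$\Sigma$ the zeros of the leading coefficients in $\nu$ of all numerators and
denominators involved. Let $\varrho_-(x)\leq\varrho_+(x)$ be the moduli of the
roots of $\lambda^2-\tau_\infty(x)\lambda+\delta_\infty$.

For $x\notin\Sigma$ we use the following facts of Poincar\'e--Perron theory;
see~\cite[Chapters~8 and~9]{Elaydi}. One has
$\limsup\|\Phi_\nu/\nu!^k\|^{1/\nu}=\varrho_+$, with a locally uniform upper
bound. For each vector $v\neq0$, the rate
$\limsup\|\Phi_\nu v/\nu!^k\|^{1/\nu}$ is $\varrho_+$ or $\varrho_-$. Where
$\varrho_-<\varrho_+$, the vectors of rate $\varrho_-$ span a line. This
recessive line is given by a locally uniformly convergent continued fraction,
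so it depends holomorphically on~$x$.

The entries of $\Phi_\nu$ are polynomials. By the maximum principle,
$\varrho_+$ is therefore bounded near each point of $\Sigma$. Hence
$\tau_\infty$ is a polynomial.

Let $F$ converge absolutely for $|x|\geq L_0$. Since $R_n$ is the part of
$P_nF$ with negative exponents, Cauchy's formula bounds $\|v_\nu\|$ on
$|x|=2L_0$ by $C\max_{|x|=L_0}\|\Phi_\nu\|$. Also $v_\nu=O(x^{-\nu})$. On a
circle $|x|=L\geq4L_0$ surrounding $\Sigma$ we thus get
\[
 \|v_\nu\|\leq C\,2^{-\nu}\max_{|x|=L}\|\Phi_\nu\|.
\]
Near a point of this circle where $\varrho_+$ is maximal, $(F,1)^{\mathrm T}$
has rate less than $\varrho_+$. So on an arc we have $\varrho_-<\varrho_+$, and
$(F,1)^{\mathrm T}$ spans the recessive line.

If $\delta_\infty=0$ or $\tau_\infty$ is constant, it follows that
$\varrho_-<\varrho_+$ outside a finite set. Then $F$ is single-valued, hence
rational, which is excluded. So $\delta_\infty\neq0$, the polynomial
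$T=\tau_\infty/\sqrt{\delta_\infty}$ is nonconstant, and $k$ is an integer.
With $c=\sqrt{\delta_\infty}\,\nu^k$, replace $A$ by $A/c$ and put
$G=\diag(1/c,1)K$. This gives \eqref{eq.limit}.

The complement of $\Lambda$ is connected, because each of its components is
mapped properly onto $\C\setminus[-2,2]$ and is therefore unbounded. On $D$ we
have $\varrho_-<\varrho_+$, so the recessive line continues $F$ to~$D$. There
are no poles, since the equation of $F$ is nonsingular in~$D$.
\end{proof}

From now on $A$ is normalized as in the lemma, and $\Sigma$ contains the zeros
of $T'$ and of $T^2-4$. The poles of $A$ and $A^{-1}$ in the variable $\nu$
form a finite set $Z$ that does not depend on~$x$. Fix a large integer $\nu_*$
such that the half-plane $\Pi=\{\Re\nu>\nu_*-1\}$ misses $Z$. The \emph{slope}
of a solution $Y$ of \eqref{eq.sys} is the quotient of the first by the second
coordinate of $\Phi_{\nu_*}^{-1}Y(\nu_*)$. Thus the recessive solution has
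slope~$F$.

\subsection{Solutions for Complex $\nu$}

Let $X$ be the bordered Riemann surface of pairs $(x,\theta)$ with
\[
 x\notin\Sigma,\qquad 2\cosh\theta=T(x),\qquad \Re\theta\leq0.
\]
Its interior is a covering of $D$, possibly disconnected. Its boundary lies
over $\Lambda$, and the boundary points $(x,\theta)$ and $(x,-\theta)$ belong
to opposite sides of~$\Lambda$. A boundary point has \emph{level} $m\in\Z$ if
$m<\Im\theta/\pi<m+1$.

Every component of $X$ has boundary points of every level. Indeed, go to large
$|x|$ and move along a curve $\Re\theta=\text{const}$ until $\Im\theta$ has a
generic value in the desired interval. Then increase $\Re\theta$ to~$0$.

A function on $X$ is called \emph{regular} if it is holomorphic in the
interior and $C^1$ up to the boundary. The next lemma provides two of
Birkhoff's solutions~\cite{Birkhoff}. We include the proof because we need the
dependence on~$x$.

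\begin{lemma}\label{lem.birkhoff}
There are regular functions $\rho,\tilde\rho$ and solutions $r,\ell^0$ of
\eqref{eq.sys}, meromorphic in $\nu\in\C$ and regular on $X$, such that
\begin{align*}
 G\,r&=e^{\nu\theta}\nu^{\rho}\left(\binom{e^\theta}{1}+O(1/\nu)\right)
   &&(\nu\in\Omega),\\
 G\,\ell^0&=e^{-\nu\theta}(-\nu)^{\tilde\rho}
   \left(\binom{e^{-\theta}}{1}+O(1/\nu)\right)&&(\nu\in-\Omega).
\end{align*}
Here $\Omega=\{|\arg(\nu-\nu_1)|\leq3\pi/4\}$ with $\nu_1$ large. The number
$\nu_1$ and the bounds are locally uniform on $X$, and the error terms have
bounded derivatives in $x$. In the interior of $X$ these conditions determine
$r$ and $\ell^0$.
\end{lemma}

\begin{proof}
The eigenvalues $e^{\pm\theta}$ of the limit in \eqref{eq.limit} are distinct.
Formal diagonalization therefore gives, for any $M$, a matrix
$Q=\left(\begin{smallmatrix}e^\theta&e^{-\theta}\\1&1\end{smallmatrix}\right)+O(1/\nu)$,
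polynomial in $1/\nu$ and holomorphic in $x$, that transforms \eqref{eq.limit}
into
\[
 \diag\bigl(e^\theta(1+1/\nu)^\rho,\ e^{-\theta}(1+1/\nu)^{\tilde\rho}\bigr)
 +O(\nu^{-M}).
\]
The exponents $\rho,\tilde\rho$ depend only on $x$ and $e^\theta$. With
$Gr=e^{\nu\theta}\nu^\rho Qw$, the system becomes
\[
 w(\nu)=\Bigl(\diag\bigl(1,e^{2\theta}(1+1/\nu)^{\rho-\tilde\rho}\bigr)
 +E(\nu)\Bigr)w(\nu+1),
\]
where $E$ and $E'$ are $O(\nu^{-M})$. This holds for any solution of
\[
 w(\nu)=\binom10+\sum_{k\geq0}
 \diag\Bigl(1,\,e^{2k\theta}\frac{(\nu+k)^{\rho-\tilde\rho}}{\nu^{\rho-\tilde\rho}}\Bigr)
 E(\nu+k)\,w(\nu+k+1).
\]
In $\Omega$ the numbers $|\nu+k|$ and $|\nu|+k$ are comparable, and
$|e^{2k\theta}|\leq1$. For large $M$, the $k$-th kernel and its $x$-derivative
are thus $O((|\nu|+k)^{-2})$. For large $\nu_1$, the Neumann series and its
derivative converge uniformly. This defines $r$ in $\Omega$, and
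\eqref{eq.sys} continues it to $\C$. Summing from $-\infty$ gives $\ell^0$ in
the same way.

If $\Re\theta<0$, then $r$ is recessive along every horizontal ray to the
right. Two candidates for $r$ therefore differ by a periodic factor, which
tends to $1$ and so equals~$1$. The same holds for $\ell^0$. Hence the local
constructions agree.
\end{proof}

Put $u=e^{2\pi i\nu}$. By uniqueness, replacing $\theta$ by $\theta+2\pi i$
multiplies $r$ by $u$ and $\ell^0$ by $u^{-1}$.

In $\Pi$, the solution $r$ is holomorphic and nowhere zero. The zeros and
poles of $\ell^0$ in $\Pi$ lie in $Z+\Z$. Their orders are $1$-periodic in
$\nu$, and bounded below independently of~$x$. Since $D$ is connected, each of
these orders takes its minimal value outside a discrete subset of $D$. So
there is a rational function $\chi(u)$, independent of $x$ and with
$\chi(0)\neq0,\infty$, such that
\[
 \ell=\chi(u)\,\ell^0
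\]
is holomorphic in $\Pi$ at all points of $X$, and has no zero in $\Pi$ for $x$
outside a discrete subset of~$D$. We call such $x$ \emph{generic}. Let $N$ be
the degree of the numerator of $\chi$ minus that of its denominator.

By \eqref{eq.limit} we can write $\det A=\prod_j(\nu-\alpha_j)/(\nu-\beta_j)$
in lowest terms. Both
\[
 \omega(\nu)=\prod_j\frac{\Gamma(\nu-\alpha_j)}{\Gamma(\nu-\beta_j)}
 \qquad\text{and}\qquad
 \omega^-(\nu)=\prod_j\frac{\Gamma(1+\beta_j-\nu)}{\Gamma(1+\alpha_j-\nu)}
\]
are multiplied by $\det A$ under $\nu\mapsto\nu+1$. For solutions $Y_1,Y_2$
holomorphic in $\Pi$, the Wronskian
\[
 W(Y_1,Y_2)=\det(Y_1,Y_2)/\omega
\]
is therefore a holomorphic function of $u\in\C^*$. Its behavior at $u=0$ and
$u=\infty$ is found by letting $\Im\nu\to\pm\infty$ in a vertical strip. There
both estimates of Lemma~\ref{lem.birkhoff} apply, and $\omega$ behaves like a
power of $\nu$.

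In particular, $\log|W(r,\ell)/\chi|=O(\log|\nu|)$. It follows that
\[
 d(u)=W(r,\ell)
\]
is a polynomial of degree exactly $N$ with $d(0)\neq0$. We divide $\ell$ by the
leading coefficient, so that $d$ is monic. Its coefficients are single-valued
holomorphic functions on~$D$.

\subsection{The Branches of $F$}\label{sec.branches}

Near a zero of $d$, choose a branch of $\nu\in\Pi$ and a coordinate
$r_j$ of $r$ that does not vanish. Then $\ell-(\ell_j/r_j)r$ is divisible
by~$d$. Hence there is a unique class $s\in\C[u,u^{-1}]/(d)$ such that
$(\ell-sr)/d$ is holomorphic in~$\Pi$. For generic $x$ this class is a unit.

For $m\in\Z$ let $s_m$ be the representative of $s$ whose exponents lie in
$[-m,\,N-m-1]$, and put
\begin{equation}\label{eq.zm}
 z_m=\frac{\ell-s_mr}{d}.
\end{equation}
If $N=0$, then $s_m=0$. Each $z_m$ solves \eqref{eq.sys}, and $W(r,z_m)=1$.
The polynomial $u^ms_m$ interpolates $u^m\ell_j/r_j$ at the zeros of $d$, so
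Hermite's contour formula shows that $s_m$ and $z_m$ are regular on~$X$.
Comparing consecutive representatives gives
\begin{equation}\label{eq.step}
 s_{m+1}=s_m-S_mu^{-m-1}d,\qquad z_{m+1}=z_m+S_mu^{-m-1}r,
\end{equation}
where
\begin{equation}\label{eq.S}
 S_m=[u^{N-m-1}]\,s_m=\sum_{d(\lambda)=0}
 \operatorname*{Res}_{u=\lambda}\frac{u^ms(u)}{d(u)}.
\end{equation}
Replacing $\theta$ by $\theta+2\pi i$ changes $s_m$ into $u^{-2}s_{m-2}$ and
$z_m$ into $u^{-1}z_{m-2}$.

We are free to rescale by a nonvanishing regular function $\kappa$:
\begin{equation}\label{eq.scale}
 (r,\ \ell,\ s_m,\ z_m)\longmapsto
 (\kappa r,\ \kappa^{-1}\ell,\ \kappa^{-2}s_m,\ \kappa^{-1}z_m).
\end{equation}
This changes neither $d$ nor any slope. At a boundary point $(x,\theta)$, a
tilde marks the objects belonging to $(x,-\theta)$.

\begin{lemma}\label{lem.branch}
At a boundary point of level $m$, the Wronskian $W(r,\tilde r)$ is nonzero and
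independent of $u$, and $z_m=\tilde r/W(r,\tilde r)$. At every interior point
of $X$ and for every $m$, the slope $F_m$ of $z_m$ is a branch of~$F$.
\end{lemma}

\begin{proof}
In a vertical strip we have $\log|W(r,\tilde r)|=O(\log|\nu|)$, which gives the
first claim. Rescale $\tilde r$ so that $W(r,\tilde r)=1$. Then
\[
 \ell=W(\ell,\tilde r)\,r+d\,\tilde r .
\]
In the strip, $|e^{-2\nu\theta}|=|u|^{-\Im\theta/\pi}$, and so
\[
 W(\ell,\tilde r)=O\bigl(|\chi(u)|\,|u|^{-\Im\theta/\pi}|\nu|^C\bigr).
\]
Thus $W(\ell,\tilde r)$ is a Laurent polynomial with exponents in $[-m,N-m-1]$.
By uniqueness it equals $s_m$, and $z_m=\tilde r$.

The slope of $\tilde r$ is the boundary value of $F$ from the other side of
$\Lambda$. The function $F$ continues analytically across
$\Lambda\setminus\Sigma$, because its differential equation is nonsingular
there. This continuation and $F_m$ have the same boundary values on an arc, so
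they coincide. Finally, every component of $X$ has such an arc of level~$m$.
\end{proof}

\subsection{The Zeros of $d$}

We now use that the branches of $F$ span a finite-dimensional space. An
\emph{exponential polynomial} is a sequence $m\mapsto\sum_\lambda
p_\lambda(m)\lambda^m$ on $\Z$, with finitely many $\lambda\in\C^*$ and nonzero
polynomials $p_\lambda$. The numbers $\lambda$ are its \emph{bases}. The
description of invertible exponential polynomials used below goes back to
Benzaghou~\cite{Ben}; see also~\cite{LT}.

\begin{lemma}\label{lem.d}
The polynomial $d(u)$ does not depend on $x$.
\end{lemma}

\begin{proof}
Work in a small disc far from the origin, with a fixed branch of $\theta$.
Along a large circle, $\theta$ changes by $-2\pi i\deg T$. So the monodromy at
infinity fixes $F$ and maps $F_m$ to $F_{m+2\deg T}$. By the Cayley--Hamilton
theorem on the solution space of the equation of $F$, the sequence
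$m\mapsto F(x)-F_m(x)$ is an exponential polynomial. Its bases lie in a finite
set $\mathcal E$ that does not depend on~$x$.

Write
\[
 \Phi_{\nu_*}^{-1}r(\nu_*)=J\binom F1,\qquad
 \Phi_{\nu_*}^{-1}z_m(\nu_*)=J_m\binom{F_m}1 .
\]
Here $J\neq0$. Since $u=1$ at $\nu_*$, equation \eqref{eq.step} gives
$J_{m+1}-J_m=JS_m$. By \eqref{eq.S}, the sequence $J_m$ is an exponential
polynomial. For generic $x$ every zero of $d$ is one of its bases, because $s$
is a unit. Moreover, $W(r,z_m)=1$ shows that
\[
 J_m\cdot\bigl(F(x)-F_m(x)\bigr)
\]
is nonzero and independent of $m$.

Fix a generic $x$. Let $\mathcal G\subset\C^*$ be generated by the bases of the
two factors, and let $q$ be the order of its torsion subgroup. The group
$\mathcal G^q$ is free abelian. Hence the exponential polynomials in $k$ with
bases in $\mathcal G^q$ form a Laurent polynomial ring over $\C[k]$, whose units
are the geometric sequences. So both factors are geometric on each progression
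$m=j+qk$.

If $\lambda$ is a base of $J_m$, then $\lambda^q$ is a base of
$k\mapsto J_{j+qk}$ for at least one $j$. Therefore $\lambda^q=\varepsilon^{-q}$
for some $\varepsilon\in\mathcal E$. For generic $x$ in the disc, all zeros of
$d$ thus lie in one countable set. The coefficients of $d$ are holomorphic on
the connected set $D$, so they are constant.
\end{proof}

\subsection{Identity \eqref{eq.lax}}\label{sec.lax}

Consider a boundary arc of level $m$; the opposite side has level $-m-1$. Use
\eqref{eq.scale} on the opposite side to arrange $W(r,\tilde r)=1$. By
Lemma~\ref{lem.branch} we have $z_m=\tilde r$ and $\tilde z_{-m-1}=-r$. Both
sides of $\Lambda$ belong to $D$, so Lemma~\ref{lem.d} gives $\tilde d=d$. Hence
\begin{equation}\label{eq.conn}
 (\ell,\ \tilde\ell\,)=(r,\ \tilde r\,)
 \begin{pmatrix}s_m&-d\\ d&\tilde s_{-m-1}\end{pmatrix}.
\end{equation}
This is Birkhoff's connection matrix. Two of its entries are constant in $x$,
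and its determinant controls the other two.

\begin{lemma}\label{lem.psi}
The polynomial $\Psi(u)=s_m\tilde s_{-m-1}$ is the same at all boundary points.
If $N>0$, then $\Psi\neq0$, and on each component of $X$ every $s_m$ is a fixed
Laurent polynomial times a regular function.
\end{lemma}

\begin{proof}
In a left half-plane, $\det(\ell^0,\tilde\ell^0)/\omega^-$ is holomorphic,
periodic and of polynomial growth. So it does not depend on~$\nu$. Taking
determinants in \eqref{eq.conn} gives
\[
 s_m\tilde s_{-m-1}+d^2=c\,\chi^2\omega^-/\omega
\]
with a number $c$ that might depend on the boundary point. The exponents of
$s_m\tilde s_{-m-1}$ lie in $[1,2N-1]$. Hence the left-hand side equals
$d(0)^2\neq0$ at $u=0$. This determines $c$, which proves the first claim.

Let $N>0$. Then $s\neq0$ for generic $x$, so neither $s_m$ nor
$\tilde s_{-m-1}$ vanishes identically on an arc. Thus $\Psi\neq0$. Up to
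scalars, $\Psi$ has only finitely many divisors with exponents in $[-m,N-m-1]$.
By continuity, $s_m$ is proportional to one of them along an arc of level~$m$.
By the identity theorem this persists on the whole component of~$X$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm.main}. On a short boundary arc,
rescale by $\kappa$ on one side and by $1/\kappa$ on the other, so that $s_m$
becomes independent of~$x$. Then $\tilde s_{-m-1}=\Psi/s_m$ is independent of
$x$ as well. (For $N=0$ both are zero already.) The matrix in \eqref{eq.conn}
now depends only on $u$, and its determinant is not identically zero.
Differentiating along the arc, we may therefore define
\[
 B=(r,\tilde r)'\,(r,\tilde r)^{-1}=(\ell,\tilde\ell\,)'\,(\ell,\tilde\ell\,)^{-1}.
\]
This matrix is meromorphic in $\nu$ and satisfies \eqref{eq.lax}.

By Lemma~\ref{lem.birkhoff}, the first expression is holomorphic and of
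polynomial growth in $\Omega$. Indeed, the exponential factors form a diagonal
matrix on the right, and only its logarithmic derivative survives. The second
expression has the same properties in $-\Omega$, since the scalar $\chi(u)$
cancels. The two sectors cover the plane up to a bounded set, so $B$ is
rational in~$\nu$.

Its degree is bounded uniformly on the arc. A bounded number of shifts takes
the remaining bounded set into $\Omega$, so by \eqref{eq.lax} the denominator of
$B$ divides a polynomial in $\nu$ that does not depend on~$x$. With this
denominator and degree bound, \eqref{eq.lax} is a finite linear system over
$\C[x]$ for the coefficients of the numerator. It is solvable for infinitely
many values of $x$, hence over $\C(x)$. Theorem~\ref{thm.main} is proved.

\section{A Converse to Gau\ss's Continued Fraction}\label{sec.gauss}

Gau\ss\ expanded
${}_2F_1(\alpha,\beta+1;\gamma+1;t)/{}_2F_1(\alpha,\beta;\gamma;t)$ in a
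continued fraction whose coefficients are rational in the index on both parity
classes. By the contiguous relations, this quotient is in general a M\"obius
transform over $\C(t)$ of the logarithmic derivative of a ${}_2F_1$. Also,
substituting a nonconstant polynomial for $x$ in \eqref{eq.cf} preserves
quasi-rationality. The next theorem says that every Fuchsian example has this
origin.

\begin{theorem}\label{thm.gauss}
Let $F$ be Fuchsian with a quasi-rational continued fraction. Then there are a
nonconstant polynomial $U$, complex numbers $\alpha,\beta,\gamma$ with
$\gamma\neq0,-1,-2,\dots$, and polynomials $e_1,\dots,e_4\in\C[x]$ with
$e_1e_4\neq e_2e_3$, such that
\[
 F=\frac{e_1y'+e_2y}{e_3y'+e_4y},\qquad
 y(x)={}_2F_1\Bigl(\alpha,\beta;\gamma;\frac1{U(x)}\Bigr).
\]
\end{theorem}

We need a version of Riemann's characterization of ${}_2F_1$ that allows
reducible monodromy. Recall that every local system on
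$\PP^1\setminus\{0,1,\infty\}$ consists of the flat sections of a vector bundle
on $\PP^1$ with a connection that has logarithmic poles at $0,1,\infty$
\cite{Deligne}.

\begin{lemma}\label{lem.riemann}
Let $(E,\nabla)$ be such a bundle of rank two on the $t$-line. Let $g$ be the
quotient of the coordinates of a nonzero flat section in a rational
trivialization. Suppose that $g$ is single-valued near $0$ and that the line
spanned by the section is not defined over $\C(t)$. Then $g$ is a M\"obius
transform over $\C(t)$ of the logarithmic derivative of a series
${}_2F_1(\alpha,\beta;\gamma;t)$.
\end{lemma}

\begin{proof}
The section is an eigenvector of the monodromy at~$0$. So near $0$ it spans a
$\nabla$-stable holomorphic line subbundle~$L$. Let $E_k\subset E$ consist of
the sections that lie in $L+t^kE$ near~$0$. The connection is logarithmic on
$E_k$, and $\deg E_k=\deg E-k$. If $\epsilon_1,\epsilon_2$ are the exponents of
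$E$ at $0$, with $\epsilon_1$ belonging to $L$, then those of $E_k$ are
$\epsilon_1$ and $\epsilon_2-k$.

There are at most two global $\nabla$-stable line subbundles. Otherwise every
flat line would be rational, since cross-ratios of flat lines are constant.
Each of them differs from $L$, so its degree in $E_k$ is $-k+O(1)$.

Take $k$ large with $\deg E_k$ odd. Write $E_k=\OO(d_1)\oplus\OO(d_2)$ with
$d_1>d_2$. As $d_1>\frac12\deg E_k$, the summand $\OO(d_1)$ is not
$\nabla$-stable. The logarithmic differentials form the bundle $\OO(1)$, so
$\nabla$ induces a nonzero map $\OO(d_1)\to\OO(d_2+1)$. This map must be an
isomorphism.

Projection to $\OO(d_2)$ therefore identifies the flat sections with the
solutions of a second-order Fuchsian equation without singular points other
than $0,1,\infty$. Our section gives a solution with exponent $\epsilon_1$
at~$0$. For large $k$ this is the exponent of larger real part, so the solution
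is a multiple of $t^{\epsilon_1}(1-t)^{\epsilon}\,{}_2F_1(\alpha,\beta;\gamma;t)$
with $\gamma=1+\epsilon_1-\epsilon_2+k$. The coordinates of the section arise
from this solution and its derivative by an invertible matrix over~$\C(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.gauss}]
We keep the notation of Section~\ref{sec.main}. Suppose first that $N=0$. Then
$z_m=\ell$ for all~$m$. The slope $F^*$ of $\ell$ is single-valued on $D$, and
crossing $\Lambda$ exchanges $F$ and~$F^*$. So $F+F^*$ and
$(F-F^*)/\sqrt{T^2-4}$ are single-valued, hence rational. Thus $F$ generates
the quadratic extension $\C(x,\sqrt{T^2-4})$. So does $y'/y$ for
$y={}_2F_1(\frac12,1;2;t)=2/(1+\sqrt{1-t})$ with $t=4/(T+2)$, and the claim
follows.

Now let $N>0$. We show that the projective monodromy of $F$ is pulled back by a
polynomial from a sphere with three punctures.

\smallskip
\emph{Step 1: the jumps form an arithmetic progression.}
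Add the poles of $q_0,q_1,q_2$ to $\Sigma$. Then distinct branches of $F$ take
distinct values outside $\Sigma$, because they solve \eqref{eq.riccati}. By
\eqref{eq.step}, each $S_m$ vanishes everywhere or nowhere on a component
of~$X$. With Lemma~\ref{lem.psi} it follows that $s$ is a unit at every point.

For every $m$, the quotient $s_m^*=\Psi/s_m$ is a Laurent polynomial with
exponents in $[m+1,N+m]$, as one sees on an arc of level~$m$. Since $s$ is a
unit, all $s_m^*$ are congruent modulo $d$. Hence
$s_{m+1}^*=s_m^*+S_m^*u^{m+1}d$ with numbers $S_m^*$. From
$s_{m+1}s_{m+1}^*=s_ms_m^*$ and \eqref{eq.step} we obtain
\begin{equation}\label{eq.swap}
 S_m^*\,u^{m+1}s_{m+1}=S_m\,u^{-m-1}s_m^* .
\end{equation}
In particular, $S_m\neq0$ if and only if $S_m^*\neq0$. We call such an $m$ a
\emph{jump}. The jumps are unbounded in both directions, because the interval
containing the exponents of $s_m$ moves with~$m$.

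Let the width of a Laurent polynomial be its highest minus its lowest exponent.
If $m$ is a jump, then $s_{m+1}$ has lowest exponent $-m-1$. By \eqref{eq.S},
the next jump is $m+N-\wdt s_{m+1}$. Likewise $s_{m+1}^*$ has highest exponent
$N+m+1$, and the next jump is $m+N-\wdt s^*_{m+1}$. The two widths are thus
equal, and their sum is $\wdt\Psi$. Therefore the jumps form a residue class
modulo
\[
 h=N-\tfrac12\wdt\Psi ,
\]
and every $s_m$ has width $N-h$.

\smallskip
\emph{Step 2: the polynomial.}
For $x\in D$ choose $\theta$ and a jump $m_0$, and put
\[
 \varphi=\frac{\theta-\pi i(m_0+1)}{h}.
\]
Replacing $\theta$ by $\theta+2\pi i$ shifts the jumps by~$2$. Hence $\varphi$
is well defined modulo $\pi i$ on $D$. At a boundary point, normalized as in
\eqref{eq.conn}, we have $\tilde s=\Psi/s$, so $\tilde s_{-m-1}=s_m^*$ for
all~$m$. The jumps on the opposite side are therefore the numbers $-m_0-2$, and
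$\tilde\varphi\equiv-\varphi$.

Call the curves $\Im\varphi\in\pi\Z$ \emph{walls}, and the components of their
complement in $D$ \emph{chambers}. In a chamber take
$m=\lfloor\Im\theta/\pi\rfloor$. Inside the chamber no jump is passed, so $s_m$
and $z_m$ vary holomorphically. Divide $s_m$ by a scalar and a power of $u$ to
get a monic polynomial $f$ with $f(0)\neq0$. It is constant on the chamber, and
we call it the \emph{type} of the chamber.

Let $f^*$ be obtained from $\Psi/f$ in the same way. Crossing a wall replaces
$f$ by $f^*$, by \eqref{eq.swap}. Crossing $\Lambda$ does the same, by
Lemma~\ref{lem.psi}. Since $\C\setminus\Sigma$ is connected, $f$ and $f^*$ are
the only types.

If $f=f^*$, put $V=2\cosh2\varphi$. If $f\neq f^*$, fix $\varphi$ modulo
$2\pi i$ by requiring $0<\Im\varphi<\pi$ in chambers of type $f$ and
$-\pi<\Im\varphi<0$ in chambers of type $f^*$, and put $V=2\cosh\varphi$. In both
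cases $V$ is continuous across the walls and across $\Lambda$. It is bounded
near $\Sigma$, and it tends to infinity with $x$ at a polynomial rate. So $V$ is
a nonconstant polynomial.

We have $\Lambda=V^{-1}([-2,2])$. If $f=f^*$, the walls are the preimage of
$(2,\infty)$. If $f\neq f^*$, they are the preimage of
$(-\infty,-2)\cup(2,\infty)$, and the type is determined by the sign of $\Im V$.
Add the zeros of $V'$ and $V^2-4$ to~$\Sigma$.

\smallskip
\emph{Step 3: the monodromy.}
In each chamber use \eqref{eq.scale} to make the leading coefficient of $s_m$
equal to~$1$. The matrix
\[
 \mathcal Y(x)=\Phi_{\nu_*}^{-1}\bigl(r(\nu_*),\ z_m(\nu_*)\bigr)
\]
is then determined up to sign. It does not depend on the choice of $\theta$,
since $u=1$ at~$\nu_*$. The vectors $\mathcal Y\binom10$, $\mathcal Y\binom01$ and
$\mathcal Y\binom11$ give three distinct branches of $F$, the first being $F$
itself.

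Leave a chamber of type $f$ through a wall, in the direction of increasing
$\Im\varphi$. At the corresponding jump we have $s_m=u^{h-m-1}f$ and $S_m=1$, so
$s_{m+1}=u^{-m-1}(u^hf-d)$. The pair $(r,z_m)$ at $\nu_*$ is therefore replaced by
\[
 \bigl(\kappa r,\ \kappa^{-1}(z_m+r)\bigr),\qquad
 \kappa^2=\text{leading coefficient of }u^hf-d.
\]
The same holds with $f^*$ in place of $f$. On crossing $\Lambda$ the pair is
replaced by
\[
 \bigl(\kappa z_m,\ -\kappa^{-1}r\bigr),\qquad
 \kappa^2=\text{leading coefficient of }\Psi .
\]
Thus $\mathcal Y$ is multiplied on the right by constant matrices. Up to sign,
they depend only on which of the intervals $(-\infty,-2)$, $(-2,2)$,
$(2,\infty)$ is crossed by $\xi=V(x)$, and in which direction. If $f=f^*$, the
matrix for the first interval is the identity.

\smallskip
\emph{Step 4: conclusion.}
Glue the trivial local systems on the upper and lower $\xi$-half-planes by these
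three matrices. This gives a local system on $\PP^1\setminus\{-2,2,\infty\}$. Let
$\mathcal Z(\xi)$ be the resulting basis of flat sections in each half-plane,
written in a rational trivialization of a logarithmic extension. Then
\[
 \mathcal Y(x)\,\mathcal Z(V(x))^{-1}\in\mathrm{PGL}_2
\]
has no jumps, so it is single-valued. This M\"obius transformation maps three
distinct flat lines, evaluated at $V(x)$, to three branches of $F$. The ratios of
its entries are thus rational expressions in solutions of Fuchsian equations. By
Schlesinger's theorem they lie in $\C(x)$.

Hence $F$ is a M\"obius transform over $\C(x)$ of $g(V(x))$, where $g$ is the
quotient of the coordinates of the first column of~$\mathcal Z$. In particular
$g$ is not rational. It is single-valued near $\xi=\infty$, because the matrices
belonging to the walls are upper triangular. Lemma~\ref{lem.riemann} with
$t=4/(\xi+2)$ proves the theorem, with $U=(V+2)/4$.
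\end{proof}

\section{Applications of Theorem~\ref{thm.main}}\label{sec.appl}

The first application is to automatic proofs. We assume that all data have
algebraic coefficients. A Fuchsian series is given by its differential equation
and enough initial terms. A quasi-rational continued fraction is given by its
rational functions and its finitely many exceptional terms.

\begin{corollary}
It is decidable whether a given Fuchsian series $F$ equals a given quasi-rational
continued fraction.
\end{corollary}

\begin{proof}
Let $\hat F$ be the value of the continued fraction. Run two procedures in
parallel: compare the coefficients of $F$ and $\hat F$, and enumerate the
candidates $B$ for \eqref{eq.lax}. If $F\neq\hat F$, the first procedure stops. If
$F=\hat F$, the second one stops by Theorem~\ref{thm.main}; by the
Nullstellensatz, $B$ can be taken with algebraic coefficients.

Once $B$ is found, Proposition~\ref{prop.lax} gives an explicit equation
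\eqref{eq.riccati} for $\hat F$. Holonomic closure properties decide whether $F$
satisfies it too. If it does not, then $F\neq\hat F$. If it does, then
$\Delta=F-\hat F$ satisfies $\Delta'=(q_2(F+\hat F)+q_1)\Delta$. If
$\Delta\neq0$, its leading exponent is the coefficient of $x^{-1}$ in
$q_2(F+\hat F)+q_1$. So at most one further coefficient has to be compared.
\end{proof}

The second application is a test that rules out closed forms. No finite amount of
guessing can do this, since the period and the degrees are unbounded.

\begin{corollary}\label{cor.test}
Let $F$ be Fuchsian with a quasi-rational continued fraction. Then one of the
following holds.
\begin{enumerate}
\item[(i)] $F'=q_1F+q_0$ with $q_0,q_1\in\C(x)$.
\item[(ii)] $F$ is algebraic, its Galois group embeds in $\mathrm{PGL}_2(\C)$, and
 the stabilizer of $F$ is cyclic.
\end{enumerate}
In both cases, the minimal homogeneous differential equation of $F$ has no
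solution with a logarithmic term at $x=\infty$.
\end{corollary}

\begin{proof}
All branches of $F$ satisfy \eqref{eq.riccati}, so their cross-ratios are
constant. Suppose that there are finitely many branches. Then $F$ is algebraic,
and (ii) is clear if there are two. If there are at least three, the Galois group
preserves their cross-ratios and so acts faithfully by M\"obius transformations.
Point stabilizers in finite subgroups of $\mathrm{PGL}_2(\C)$ are cyclic, which
gives~(ii).

Suppose that there are infinitely many branches. Choose three distinct ones
$g_1,g_2,g_3$, and put $\eta=(g_2-g_1)/(g_3-g_1)$. Every branch other than $g_1$
has the form
\[
 g_1+\frac{g_2-g_1}{1+c(\eta-1)},\qquad c\in\C.
\]
If $\eta$ were not constant, the branches would span an infinite-dimensional
space. Hence $0=\eta'/\eta=q_2(g_2-g_3)$, which gives~(i).

Since $F$ is Fuchsian, its branches span the solution space of its minimal
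equation. In case (i) this space is spanned by $F$ and at most one solution of
$w'=q_1w$. Both are eigenvectors of the monodromy at infinity. In case (ii) the
monodromy has finite order. So no logarithms occur.
\end{proof}

For example, consider the Ap\'ery numbers $\sum_k\binom nk^2\binom{n+k}k^2$, the
Franel numbers $\sum_k\binom nk^3$, and the numbers $\binom{2n}n^2$. The
well-known minimal equations of their generating functions have orders $3$, $2$
and $2$, and each has logarithmic solutions at the expansion point. None of these
sequences has a quasi-rational continued fraction.

The Catalan numbers and the ternary tree numbers do have one~\cite{Tamm,GX}. The
pattern stops there, even if shifts and convolutions are allowed.

\begin{corollary}
Let $m\geq4$, and let $\mathcal T=1+\mathcal T^m/x$ be the generating function of
$m$-ary trees in the variable $1/x$. No series $F=O(1/x)$ in
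$\C(x,\mathcal T)\setminus\C(x)$ has a quasi-rational continued fraction.
\end{corollary}

\begin{proof}
The covering $x=\mathcal T^m/(\mathcal T-1)$ has local monodromies of three
kinds: an $m$-cycle, an $(m-1)$-cycle and a transposition. They generate the
symmetric group $\mathfrak S_m$. The subgroup $\mathfrak S_{m-1}$ is maximal, so it
is the stabilizer of $F$, and it is not cyclic. This excludes case~(ii) of
Corollary~\ref{cor.test}. The proof of that corollary shows that (ii) holds
whenever $F$ is algebraic.
\end{proof}

We end with the limits of these results. Theorem~\ref{thm.gauss} is a necessary
condition; it does not determine which M\"obius transformations preserve
quasi-rationality. The Fuchsian hypothesis excludes sequences such as $n!$ and
$1/n!$, for which the limit matrix of Lemma~\ref{lem.limit} degenerates. We expect
that confluent hypergeometric functions account for this case.

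\begin{conjecture}
Theorem~\ref{thm.main} holds for every holonomic series $F$ with a quasi-rational
continued fraction, whether or not it is Fuchsian.
\end{conjecture}

Our hypothesis concerns both $a_n$ and $b_n$. We do not know whether a product
formula for $H_n$ alone, which controls only $a_n$, already forces a Riccati
equation. It would also be interesting to have an analogue of
Theorem~\ref{thm.main} for the Hankel Pfaffians of~\cite{IK}, whose cofactors are
not governed by a three-term recurrence.

\end{document}
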